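# A short proof of the Wachsmuth–Teufel theorem on constrained quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wachsmuth and Teufel proved that a quantum particle confined to an $\varepsilon$-neighbourhood of a submanifold follows an effective dynamics on the submanifold, up to an error $O(\varepsilon^3|t|)$. We give a short proof under the same hypotheses. We solve one intertwining equation by differential operators, truncate the solution on the submanifold, and normalise it. This gives the error $O(\varepsilon^N|t|)$ for any $N$, with a subspace that does not depend on the energy cutoff. We also derive the second-order effective Hamiltonian.

## 1. Introduction

### 1.1 Setting

The setting is that of [WT, §1.1]. Let $\mathcal C$ be a submanifold of codimension $k$ of a Riemannian manifold $\mathcal A$, with induced metric $g$ and volume $d\mu$. Both manifolds have bounded geometry, the embedding has bounded derivatives of all orders, and $\mathcal C$ has a tubular neighbourhood of radius $\delta$.

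The normal bundle $N\mathcal C$ carries a complete metric $\bar g$. For $|\nu|\le\delta/2$ it is the pullback of the ambient metric by the normal exponential map. For $|\nu|\ge\delta$ it is the Sasaki metric. In between it interpolates with uniform bounds.

In coordinates these assumptions read as follows. The manifold $\mathcal C$ is covered, with finite multiplicity, by normal coordinate balls of a fixed radius, and the concentric balls of half the radius still cover it. Orthonormal frames of $N\mathcal C$ give coordinates $(x,\nu)$ and connection matrices $\Gamma_i(x)$. The matrices $g^{\pm1}$ and $\Gamma_i$, and $\bar g^{\pm1}$ on $|\nu|\le\delta$, are bounded with all derivatives, uniformly in the chart. With
$$\nabla^{\rm v}=\partial_\nu,\qquad \nabla^{\rm h}_i=\partial_{x_i}-(\Gamma_i\nu)\cdot\partial_\nu ,$$
the Sasaki metric is given by $|d\psi|^2=|\nabla^{\rm h}\psi|_g^2+|\nabla^{\rm v}\psi|^2$.

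Let $V_{\rm c},W$ be real functions on $N\mathcal C$, bounded together with all iterated derivatives $\nabla^{\rm h},\nabla^{\rm v}$. The Hamiltonian is
$$H^\varepsilon=-\varepsilon^2\Delta_{\bar g}+V_{\rm c}(q,\nu/\varepsilon)+W(q,\nu)\qquad\text{on }\overline{\mathcal H}=L^2(N\mathcal C,\bar g).$$
The fibre Hamiltonian is $H_{\rm f}(q)=-\Delta_n+V_0(q,n)$, where $V_0(q,n)=V_{\rm c}(q,n)+W(q,0)$. It acts on $L^2(N_q\mathcal C)$, whose scalar product $\langle\cdot,\cdot\rangle_{\rm f}$ is antilinear in the first slot.

We fix a *simple constraint energy band* $E_{\rm f}$. This means:

- $E_{\rm f}(q)$ is a simple eigenvalue of $H_{\rm f}(q)$, at distance at least $c_{\rm gap}>0$ from the rest of the spectrum;
- it is the only point of the spectrum in $[f_-(q),f_+(q)]$, where $f_\pm$ are bounded and continuous;
- its normalised eigenfunctions $\varphi$ satisfy $\sup_q\|e^{\Lambda_0\langle n\rangle}\varphi\|_{\rm f}<\infty$ for some $\Lambda_0>0$, where $\langle n\rangle=(1+|n|^2)^{1/2}$.

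Let $P_0(q)$ be the eigenprojection and $R=(H_{\rm f}-E_{\rm f})^{-1}(1-P_0)$ the reduced resolvent. Let $\varphi_{\rm f}$ be a smooth global section of normalised eigenfunctions. No bounds on its derivatives are assumed.

Write the volume of $\bar g$ as $\rho\,d\mu\,d\nu$, and define the unitary map
$$\Phi:\overline{\mathcal H}\to\mathcal H=L^2(N\mathcal C,d\mu\,dn),\qquad(\Phi\psi)(q,n)=\varepsilon^{k/2}(\rho^{1/2}\psi)(q,\varepsilon n).$$
Let $g_{\rm eff}$ be the metric on $\mathcal C$ defined in (13); its form plays no role before Section 4. Write its volume as $d\mu_{\rm eff}=\sigma\,d\mu$, and put $\mathcal H_{\rm eff}=L^2(\mathcal C,d\mu_{\rm eff})$. The adiabatic reduction map is
$$U_0^\varepsilon\psi=\sigma^{-1/2}\langle\varphi_{\rm f},\Phi\psi\rangle_{\rm f}.$$

### 1.2 The theorem

An *$E$-cutoff* is a Borel function $\chi:\mathbb R\to[-1,1]$ supported in $(-\infty,E]$.

**Theorem A.** *Fix an integer $N\ge3$ and $0<\theta\le\frac12$. For all sufficiently small $\varepsilon$ there is an operator $U^\varepsilon:\overline{\mathcal H}\to\mathcal H_{\rm eff}$ with $U^\varepsilon U^{\varepsilon*}=1$, so that $P^\varepsilon=U^{\varepsilon*}U^\varepsilon$ is an orthogonal projection, with the following properties.*

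*(a) $H^\varepsilon_{\rm eff}=U^\varepsilon H^\varepsilon U^{\varepsilon*}$ is self-adjoint on $U^\varepsilon\operatorname{Dom}H^\varepsilon$.*

*(b) For every $E<\infty$, every $E$-cutoff $\chi$ and all $t\in\mathbb R$,*
$$\big\|\big(e^{-itH^\varepsilon}-U^{\varepsilon*}e^{-itH^\varepsilon_{\rm eff}}U^\varepsilon\big)P^\varepsilon\chi(H^\varepsilon)\big\|\le C_E\,\varepsilon^N|t| .$$

*(c) For such $\chi$ and all $l\ge0$,*
$$\|U^\varepsilon-U_0^\varepsilon\|\le C\varepsilon^{1-\theta},\qquad\|(U^\varepsilon-U_0^\varepsilon)\chi(H^\varepsilon)\|\le C_E\,\varepsilon,\qquad\|\langle\nu/\varepsilon\rangle^lU^{\varepsilon*}\|\le C_l .$$

For $N=3$, parts (a) and (b) give the main theorem of Wachsmuth and Teufel [WT, Theorem 1]. Part (c) ties $U^\varepsilon$ to the chosen band. Sections 2 and 3 contain the whole proof.

Section 4 derives the companion result [WT, Theorem 2], the expansion of $H^\varepsilon_{\rm eff}$. The $E$-dependent map constructed in [WT] also satisfies $\|U^\varepsilon-U^\varepsilon_0\|=O(\varepsilon)$. Neither of their two theorems asserts this, but we recover it in an appendix that is not used elsewhere.

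### 1.3 Earlier proofs and what is new

The proof in [WT] follows adiabatic perturbation theory, developed in flat space in [NS, PST, MS]; see [BFRV] for a recent account. One constructs a formal almost invariant projection and truncates it with functions of the full Hamiltonian. A Riesz integral turns it into a projection, and the Sz.-Nagy formula supplies a unitary map. One must then show that the truncation preserves normal decay, and carry commutator estimates through every stage. This uses the Helffer–Sjöstrand calculus and weighted resolvent estimates for the full Hamiltonian.

The most streamlined version of this method that I know is due to Lampart and Teufel [LT], and was extended in [HL]. It reaches all orders and keeps the same overall scheme. It assumes compact fibres, so it does not contain the theorem of [WT].

Our proof replaces this scheme by one formula. Up to unitary identifications, $U^{\varepsilon*}$ is
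$$J=(J_0+Z)(1+Z^*Z)^{-1/2},\qquad Z=\varepsilon TF .$$
Here $J_0$ is the inclusion of the band, $T$ is a differential operator, and $F$ is a sharp spectral cutoff on $\mathcal C$. Three features make the proof short.

1. The operator $T$ solves a single equation. There are no idempotency, unitarity or compatibility conditions to maintain order by order.
2. The cutoff acts on $\mathcal C$, so it cannot affect normal decay.
3. The cutoff sits at a small negative power of $\varepsilon$. Thus $1-F$ is itself negligible in the Sobolev scale, and no commutator with a cutoff has to be estimated.

The proof uses no pseudodifferential or Helffer–Sjöstrand calculus, and no resolvent of the full Hamiltonian. It also gives two improvements on [WT]: $N$ is arbitrary, and $U^\varepsilon$ is independent of $E$.

Several ingredients have precedents. The intertwining equation goes back to Bloch [Bl], and was used formally for adiabatic problems by Belov, Dobrokhotov and Tudorovskiy [BDT]. The normalisation is that of des Cloizeaux [dC]. A normalised intertwiner with a frequency cutoff appears in [BCMQ], for matrix symbols on $\mathbb R^d$ with constant leading part. Classes of differential operators are used in place of symbols in [LT].

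### 1.4 Standard facts

Besides the spectral theorem and the Kato–Rellich theorem, we use two facts.

**(S)** The Laplacian of a complete Riemannian manifold is self-adjoint on its maximal domain [Ch].

**(E)** Let $A$ be a second-order elliptic operator with smooth real coefficients on the Euclidean ball $B_2$. Then
$$\|u\|_{W^{2r,2}(B_1)}\le C\sum_{j\le r}\|A^ju\|_{L^2(B_2)}$$
whenever the right side is finite. The constant depends only on $r$, the dimension, the ellipticity constant and the $C^{2r}$ norms of the coefficients. This is the interior regularity theorem [Ev, §6.3.1], iterated.

## 2. Differential operators adapted to the band

All constants are independent of the chart and of small $\varepsilon$. Adding a constant to $W$, we assume $\inf V_{\rm c}+\inf W\ge1$. Then $H^\varepsilon\ge1$ and $E_{\rm f}\ge1$.

Call a function $f(x,n)$, possibly depending on $\varepsilon$, *temperate* if each derivative $\partial_x^\alpha\partial_n^\beta f$ is $O(\langle n\rangle^p)$ for some $p$. Call it *Schwartz* if each derivative is $O(\langle n\rangle^{-p})$ for every $p$. The potentials are temperate, because $\partial_{x_i}=\nabla_i^{\rm h}+(\Gamma_in)\cdot\partial_n$. If $f$ is temperate, so are $f(x,\varepsilon n)$ and $\varepsilon^{-1}(f(x,\varepsilon n)-f(x,0))$.

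Put $z=(x/\varepsilon,n)$, so that $\partial_z=(\varepsilon\partial_x,\partial_n)$, and put $\mu=\sqrt{\det g}$. Then $H=\Phi H^\varepsilon\Phi^*$ is
$$H=-\mu^{-1}\partial_{z_a}\,\mu\,\bar g^{ab}(x,\varepsilon n)\,\partial_{z_b}+V_{\rm c}(x,n)+(W+\varepsilon^2V_\rho)(x,\varepsilon n).\tag{1}$$
Here $V_\rho=\rho^{-1/2}\mu^{-1}\partial_a(\mu\bar g^{ab}\partial_b\rho^{1/2})$, with derivatives taken in $(x,\nu)$. The coefficients of $H$ are temperate, and $c\langle n\rangle^{-2}\le(\bar g^{ab})\le C\langle n\rangle^2$. Since $\bar g(x,0)=g(x)\oplus1$, we have
$$H=-\varepsilon^2\Delta_g+H_{\rm f}+\varepsilon Q.\tag{2}$$
Here $\Delta_g$ acts in $x$ at fixed $n$, and $Q$ has order two in $\partial_z$ and temperate coefficients.

**Lemma 1.** *The function $E_{\rm f}$ is bounded with all derivatives. In each chart there is a real normalised eigenfunction $\varphi(x,n)$ that is Schwartz; it is unique up to sign. The operator $R$ maps Schwartz functions to Schwartz functions.*

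*Proof.* Let $r(x)=(H_{\rm f}(x)-\lambda)^{-1}$, where $\lambda$ is bounded and at distance at least $c_{\rm gap}/4$ from the spectrum. We first show that these operators are uniformly bounded on $\mathcal S(\mathbb R^k)$. The topology of this space is generated by the norms $\|a\|_{W^{m,2}}$ and $\|\langle n\rangle^ma\|$.

Let $u=ra$. The equation $-\Delta u=a+(\lambda-V_0)u$ gives $\|u\|_{W^{m+2,2}}\le C\|a\|_{W^{m,2}}$ by induction. By duality, $r\operatorname{div}$ is bounded on $L^2$. For $w=\langle n\rangle^m(1+\tau\langle n\rangle)^{-m}$ with $0<\tau\le1$, we have
$$wu=r\big(wa-2\operatorname{div}(u\nabla w)+u\Delta w\big),\qquad|\nabla w|+|\Delta w|\le C\langle n\rangle^{m-1}.$$
Letting $\tau\to0$ gives $\|\langle n\rangle^mu\|\le C\|\langle n\rangle^ma\|+C\|\langle n\rangle^{m-1}u\|$. Induction on $m$ proves the claim.

Now let $a(x,n)$ be Schwartz. The resolvent identity shows that $r(x)a(x)$ is continuous, and then differentiable, with values in $\mathcal S(\mathbb R^k)$. Its derivative is
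$$\partial_x(ra)=r\big(\partial_xa-(\partial_xV_0)\,ra\big).$$
By iteration, $ra$ is Schwartz.

Parallel transport identifies $H_{\rm f}(q')$ with $H_{\rm f}(q)$ plus a potential of size $O(\operatorname{dist}(q,q'))$. So every limit point of $E_{\rm f}(q')$ as $q'\to q$ lies in $\operatorname{spec}H_{\rm f}(q)\cap[f_-(q),f_+(q)]$. Hence $E_{\rm f}$ is continuous. Near any $x_0$ we may therefore use the fixed circle $|\lambda-E_{\rm f}(x_0)|=c_{\rm gap}/2$ in
$$P_0=-\frac1{2\pi i}\oint r\,d\lambda,\qquad R=\frac1{2\pi i}\oint\frac{r\,d\lambda}{\lambda-E_{\rm f}} .$$

Let $\varphi_0$ be a real normalised eigenfunction at $x_0$. It is uniformly bounded in $\mathcal S(\mathbb R^k)$, by the eigenvalue equation and the decay hypothesis. Thus $P_0(x)\varphi_0/\|P_0(x)\varphi_0\|$ is a smooth real eigenfunction near $x_0$, with uniform Schwartz bounds on its derivatives at $x_0$. These local choices agree up to sign, so they glue to a Schwartz function $\varphi$ over the coordinate ball. The formula $E_{\rm f}=\langle\varphi,H_{\rm f}\varphi\rangle_{\rm f}$ and the integral for $R$ give the remaining assertions. ∎

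Let $X^0=\operatorname{Ran}P_0\subset\mathcal H$ be the space of $L^2$ sections of the eigenline bundle, and let $J_0:X^0\to\mathcal H$ be the inclusion. In a chart we represent a section by a scalar function $u(x)$, so that $J_0u=\varphi u$. On overlaps these representatives differ only by locally constant signs. Hence
$$L=-\varepsilon^2\Delta_g+E_{\rm f}\ge1$$
is well defined on sections. It is self-adjoint on its maximal domain, by (S) on the double cover defined by the signs.

Let $\mathcal K$ be the class of globally defined operators, from sections to functions on $N\mathcal C$, that have the local form
$$A=\sum_{|\alpha|\le s}a_\alpha(x,n)(\varepsilon\partial_x)^\alpha,\qquad a_\alpha\text{ Schwartz},$$
for some order $s$. Let $\mathcal D$ be the analogous class of operators on sections, with coefficients $a_\alpha(x)$ bounded with all derivatives. In both classes the coefficients may depend on $\varepsilon$. A star denotes the formal adjoint. Lemma 1 and the Leibniz rule give
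$$J_0\in\mathcal K,\qquad H\mathcal K,\ R\mathcal K,\ \mathcal K\mathcal D\subset\mathcal K,\qquad\mathcal K^*\mathcal K\subset\mathcal D,\qquad[\mathcal D,\mathcal D]\subset\varepsilon\mathcal D .$$

Let $A\in\mathcal K$. By (2), $HA-AL=(H_{\rm f}-E_{\rm f})A+[L,A]+\varepsilon QA$ in each chart, where $n$ is a parameter in the commutator. In every term of $[L,A]$, some $\varepsilon\partial_x$ falls on a coefficient. Therefore
$$HA-AL\in(H_{\rm f}-E_{\rm f})A+\varepsilon\mathcal K.\tag{3}$$
In particular,
$$HJ_0=J_0L+\varepsilon B,\qquad B\in\mathcal K\text{ of order at most }2.\tag{4}$$

For integers $m\ge0$ put $X^m=\operatorname{Dom}L^m$ and $Y^m=\operatorname{Dom}H^m$, with norms $\|L^mu\|$ and $\|H^m\psi\|$. We write $\|A\|_{m'\to m}$ for the operator norm from level $m'$ to level $m$ of the appropriate scales.

**Lemma 2.** *If $A\in\mathcal K$ or $A\in\mathcal D$ has order at most $2r$, then $\|A\|_{m+r\to m}+\|A^*\|_{m+r\to m}\le C_m$ for all $m$.*

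*Proof.* Let $\Omega$ be a coordinate ball and $\Omega'$ the ball of half the radius. We claim that, for some $p=p(r)$,
$$\sum_{|\alpha|\le2r}\|\langle n\rangle^{-p}\partial_z^\alpha\psi\|_{L^2(\Omega'\times\mathbb R^k)}\le C\sum_{j\le r}\|H^j\psi\|_{L^2(\Omega\times\mathbb R^k)}.\tag{5}$$

Fix a point $z_0$ over $\Omega'$ with normal coordinate $n_0$. Let $\lambda=2\langle n_0\rangle$, and let $a$ be the matrix $(\bar g^{ab})$ at that point. Substitute $z=z_0+\lambda^{-s}a^{1/2}y$. Near $z_0$, the norms of $a^{\pm1}$ and the $C^{2r}$ norms of the coefficients of $H$ are bounded by a fixed power of $\lambda$. So for a large fixed $s$, the coefficients of $\lambda^{-2s}H$ on $|y|<2$ are uniformly $C^{2r}$-close to those of $-\Delta_y$. Hence (E) applies with a uniform constant.

Changing variables back, and covering a unit ball by such ellipsoids, costs only a power of $\lambda$. Summing the squared estimates over unit balls, with the weight $\langle n_0\rangle^{-2p}$, gives (5). The same argument without the variable $n$ gives
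$$\sum_{|\alpha|\le2r}\|(\varepsilon\partial_x)^\alpha u\|_{L^2(\Omega')}\le C\sum_{j\le r}\|L^ju\|_{L^2(\Omega)}.\tag{6}$$

Let $A\in\mathcal K$. Summing (6) over the charts gives $\|Au\|\le C\|L^ru\|$. Locally, $A^*\psi=\sum_{|\alpha|\le2r}\int b_\alpha(\varepsilon\partial_x)^\alpha\psi\,dn$ with Schwartz $b_\alpha$. So (5) and Cauchy–Schwarz give $\|A^*\psi\|\le C\|H^r\psi\|$. These estimates also justify the integration by parts $\langle Au,\psi\rangle=\langle u,A^*\psi\rangle$ on $X^r\times Y^r$.

For general $m$, apply the two bounds to $H^jA\in\mathcal K$ and $AL^j\in\mathcal K$ respectively, for $j\le m$, and use (S). For $A\in\mathcal D$, write $A=J_0^*(J_0A)$. ∎

## 3. Proof of Theorem A

Estimates at level $m$ are asserted for $\varepsilon$ small, depending on $m$. The conclusions use only finitely many levels, and these do not depend on $E$.

### Step 1. The intertwining equation

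We construct $K\in J_0+\varepsilon\mathcal K$ and $h\in L+\varepsilon\mathcal D$ with
$$HK-Kh\in\varepsilon^N\mathcal K,\qquad J_0^*K=1.\tag{7}$$
By (4), the pair $(J_0,L)$ satisfies this with exponent $1$. Suppose that $HK-Kh=\varepsilon^jS$ with $S\in\mathcal K$ and $j\ge1$. Put
$$K'=K-\varepsilon^jRS,\qquad h'=h+\varepsilon^jJ_0^*S .$$
Then $J_0^*K'=1$, and
$$HK'-K'h'=\varepsilon^j\big(S-(HRS-RSh')-KJ_0^*S\big).$$
By (3), modulo $\varepsilon\mathcal K$ the bracket equals $S-(1-P_0)S-P_0S=0$. Induction proves (7).

Write $K=J_0+\varepsilon T$. Then $J_0^*T=0$, and the first step of the induction shows that $T\in-RB+\varepsilon\mathcal K$.

### Step 2. The isometry

Let $T$ have order at most $2r$, with $r\ge1$. Let $F$ be the spectral projection of $L$ for the interval $[1,\varepsilon^{-\theta/(2r)}]$. By the spectral theorem,
$$\|F\|_{m\to m+r}\le\varepsilon^{-\theta/2},\qquad\|1-F\|_{m+lr\to m}\le\varepsilon^{l\theta/2}\quad(l\in\mathbb N).\tag{8}$$

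Put $Z=\varepsilon TF$. Lemma 2 and (8) give
$$\|Z\|_{m\to m}+\|Z^*\|_{m\to m}\le C\varepsilon^{1-\theta}.$$
For the adjoint, use $Z^*=\varepsilon FT^*$ if $m\ge r$. If $m<r$, use $Z^*=FZ^*$ and $\|Z^*\|=\|Z\|\le C\varepsilon^{1-\theta/2}$.

Define
$$G=(J_0+Z)^*(J_0+Z)=1+Z^*Z,\qquad J=(J_0+Z)G^{-1/2}.$$
Then $J^*J=1$. The binomial series for $G^{\pm1/2}$ converge in the norm $\|\cdot\|_{m\to m}$. Hence
$$\|J-J_0\|_{m\to m}+\|J^*-J_0^*\|_{m\to m}\le C\varepsilon^{1-\theta}.\tag{9}$$

### Step 3. The effective operator

Put $H_J=J^*HJ$ on $X^1$. It is symmetric, and (4), (9) and Lemma 2 give
$$\|H_J-L\|_{m+1\to m}\le C\varepsilon^{1-\theta}.\tag{10}$$
By Kato–Rellich, $H_J$ is self-adjoint and positive. Its domain $X^1$ equals $J^*Y^1$, because $X^1=J^*JX^1\subset J^*Y^1\subset X^1$.

The map $L:X^{m+1}\to X^m$ is unitary. By (10), $H_J:X^{m+1}\to X^m$ is therefore an isomorphism with uniform bounds. So $\operatorname{Dom}H_J^m=X^m$, and $\|H_J^mu\|$ is uniformly equivalent to $\|L^mu\|$. Consequently
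$$\sup_{t\in\mathbb R}\|e^{-itH_J}\|_{m\to m}\le C_m.\tag{11}$$

### Step 4. The dynamics

Write $A=\mathcal O(\varepsilon^a)$ if for every $m$ there is an $m'$ with $\|A\|_{m'\to m}\le C_m\varepsilon^a$. Exponents add under composition. The operators $H$, $J$, $J^*$ and $G^{\pm1/2}$, and all elements of $\mathcal K$, $\mathcal K^*$ and $\mathcal D$, are $\mathcal O(1)$.

By (8), $1-F=\mathcal O(\varepsilon^N)$. Hence $JG^{1/2}=J_0+Z=K+\mathcal O(\varepsilon^N)$, and (7) becomes
$$HJ=J\,G^{1/2}hG^{-1/2}+\mathcal O(\varepsilon^N).$$
Apply $J^*$ and substitute the result back. This gives
$$H_J=G^{1/2}hG^{-1/2}+\mathcal O(\varepsilon^N),\qquad HJ-JH_J=\mathcal O(\varepsilon^N).\tag{12}$$

Choose $M\ge1$ with $\|HJ-JH_J\|_{M\to0}\le C\varepsilon^N$. For $u\in X^M$, Duhamel's formula reads
$$(e^{-itH}J-Je^{-itH_J})u=-i\int_0^te^{-i(t-s)H}(HJ-JH_J)e^{-isH_J}u\,ds .$$
Take $u=J^*\psi$ with $\psi\in Y^M$. By (9) and (11),
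$$\big\|(e^{-itH}-Je^{-itH_J}J^*)JJ^*\psi\big\|\le C\varepsilon^N|t|\,\|H^M\psi\| .$$

The map $\Phi_{\rm eff}\psi=\sigma^{-1/2}\langle\varphi_{\rm f},\psi\rangle_{\rm f}$ is unitary from $X^0$ to $\mathcal H_{\rm eff}$, and $U_0^\varepsilon=\Phi_{\rm eff}J_0^*\Phi$. Set
$$U^\varepsilon=\Phi_{\rm eff}J^*\Phi .$$
Step 3 proves (a). The last estimate proves (b), since $\|H^M\chi(H)\|\le\max(1,E)^M$.

The first bound in (c) is (9). The second follows from
$$J^*-J_0^*=\varepsilon G^{-1/2}FT^*+(G^{-1/2}-1)J_0^*=\mathcal O(\varepsilon).$$
The third follows from Lemma 2 and (8), because $\langle n\rangle^lJ_0$ and $\langle n\rangle^lT$ lie in $\mathcal K$ and have the same orders as $J_0$ and $T$. ∎

## 4. The effective Hamiltonian

For $n\in N_q\mathcal C$, let $\mathcal W_n\tau=-(\bar\nabla_\tau n)^{\top}$ be the Weingarten map. Let $\mathcal R_nv=\bar R(v,n)n$ be the Jacobi operator of $\mathcal A$. We identify vectors with covectors, and a dot denotes the bilinear metric pairing. Write
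$$\mathbb E[f]=\int f\,|\varphi_{\rm f}|^2dn,\qquad W(q,\varepsilon n)=W(q,0)+\varepsilon W_1+\varepsilon^2W_2+O(\varepsilon^3|n|^3).$$

The effective metric is defined on $T^*\mathcal C$ by
$$g_{\rm eff}(p,p')=\mathbb E[p\cdot a_np'],\qquad a_n=1+2\varepsilon\mathcal W_n+\varepsilon^2(3\mathcal W_n^2+\mathcal R_n).\tag{13}$$
By Lemma 1 it is positive for small $\varepsilon$, and $\sigma-1$ is $O(\varepsilon)$ with all derivatives. Define
$$\begin{aligned}
V_{\rm eff}&=E_{\rm f}+\varepsilon\,\mathbb E[W_1]+\varepsilon^2\big(\mathbb E[W_2]+V_{\rm BH}+V_{\rm geom}+V_{\rm amb}\big),\\
V_{\rm BH}&=\|(1-P_0)\nabla^{\rm h}\varphi_{\rm f}\|_{\rm f}^2,\qquad V_{\rm amb}=\tfrac13\int\overline{\nabla^{\rm v}\varphi_{\rm f}}\cdot\mathcal R_n\nabla^{\rm v}\varphi_{\rm f}\,dn,\\
V_{\rm geom}&=-\tfrac14|\eta|^2+\tfrac12\kappa-\tfrac16\big(\bar\kappa+\operatorname{tr}_{\mathcal C}\overline{\rm Ric}+\operatorname{tr}_{\mathcal C}\bar R\big).
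\end{aligned}$$
Here $\eta\cdot n=\operatorname{tr}\mathcal W_n$, the scalar curvatures of $\mathcal C$ and $\mathcal A$ are $\kappa$ and $\bar\kappa$, and $\operatorname{tr}_{\mathcal C}$ is the trace over tangential directions.

Let $\mathsf D=\varepsilon(\nabla+\langle\varphi_{\rm f},\nabla^{\rm h}\varphi_{\rm f}\rangle_{\rm f})$ be the scaled Berry connection, and put
$$\Psi v=\varphi_{\rm f}W_1v-2\nabla^{\rm h}\varphi_{\rm f}\cdot\mathsf Dv-2\varphi_{\rm f}\operatorname{tr}(\mathcal W_n\mathsf D^2v).$$
Let $h^{(2)}$ be the differential operator with quadratic form
$$\langle v,h^{(2)}v\rangle=\int_{\mathcal C}\Big(g_{\rm eff}(\overline{\mathsf Dv},\mathsf Dv)+V_{\rm eff}|v|^2-\varepsilon^2\langle\Psi v,R\Psi v\rangle_{\rm f}\Big)d\mu_{\rm eff}.\tag{14}$$

**Theorem B.** *Assume also that all horizontal derivatives of $\varphi_{\rm f}$ are bounded in $\|\cdot\|_{\rm f}$. For small $\varepsilon$ there is a self-adjoint operator $H^{(2)}$ on $\mathcal H_{\rm eff}$ with the following properties. For every $E$, every $E$-cutoff $\chi$ and all $\varepsilon<\varepsilon_0(E)$:*

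1. *$H^{(2)}v=h^{(2)}v$ whenever $v=\chi(-\varepsilon^2\Delta_{\mathcal C}+E_{\rm f})v$;*
2. *$\|(H^\varepsilon_{\rm eff}-H^{(2)})\xi\|\le C_E\,\varepsilon^3$ for each $\xi\in\{U^\varepsilon\chi(H^\varepsilon)U^{\varepsilon*},\ \chi(H^\varepsilon_{\rm eff}),\ \chi(H^{(2)})\}$.*

*Comparison with [WT, Theorem 2].* Their momentum $p_{\rm eff}$ corresponds to $-i\mathsf D$. Its two $\varepsilon^2$-terms vanish, because $\varphi_{\rm f}$ is locally a phase $e^{i\vartheta(x)}$ times a real function. They use $g_{\rm eff}$ rather than $g$ in $V_{\rm BH}$ and $\Psi$. This changes $h^{(2)}$ only by an element of $\varepsilon^3\mathcal D$, and the proof covers either choice.

Formula (14) also corrects what appear to be misprints in the arXiv text. These are the sign of the Berry term, the use of $p_{\rm eff}$ and $\bar\varphi_{\rm f}$ in place of $\mathsf D$ and $\varphi_{\rm f}$ in $\Psi$, and a missing factor $2$ in front of $\mathcal W_n$. That factor is present in their operator $H_1$.

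*Proof.* **The algebra.** We have $G^{\pm1/2}=1\pm\frac12\varepsilon^2T^*T+\mathcal O(\varepsilon^3)$ and $[T^*T,h]\in\varepsilon\mathcal D$. So (12) gives $H_J=h+\mathcal O(\varepsilon^3)$.

Applying $J_0^*$ to (7) gives $h=J_0^*HJ_0+\varepsilon J_0^*HT+\mathcal O(\varepsilon^3)$. By (4) and $J_0^*T=0$, we have $J_0^*HT=\varepsilon B^*T$. Since $T\in-RB+\varepsilon\mathcal K$,
$$H_J=J_0^*HJ_0-\varepsilon^2B^*RB+\mathcal O(\varepsilon^3).\tag{15}$$

**The metric.** We recall the standard expansion in Fermi coordinates. Take a tangent vector to $N\mathcal C$ at $(q,\nu)$, with horizontal part $\tau$ and vertical part $\zeta$. The normal exponential map sends it to $Y(1)$, where $Y$ is the Jacobi field with $Y(0)=\tau$ and $Y'(0)=\zeta-\mathcal W_\nu\tau$. In a parallel frame, the Jacobi equation gives
$$Y(1)=\tau+\zeta-\mathcal W_\nu\tau-\tfrac12\mathcal R_\nu\tau-\tfrac16\mathcal R_\nu\zeta+O(|\nu|^3).$$
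Taking the squared norm and the determinant, we obtain, up to $O(|\nu|^3)$,
$$\begin{aligned}
|Y(1)|^2&=|\tau-\mathcal W_\nu\tau|^2+|\zeta|^2-\tau\cdot\mathcal R_\nu\tau-\tfrac43\tau\cdot\mathcal R_\nu\zeta-\tfrac13\zeta\cdot\mathcal R_\nu\zeta,\\
\log\rho&=-\operatorname{tr}\mathcal W_\nu-\tfrac12\operatorname{tr}\mathcal W_\nu^2-\tfrac12\operatorname{tr}_{T\mathcal C}\mathcal R_\nu-\tfrac16\operatorname{tr}_{N\mathcal C}\mathcal R_\nu .
\end{aligned}$$

Let $s_{TT},s_{TN},s_{NN}$ be the sums of $e\cdot\bar R(e,e')e'$, where $e$ and $e'$ run over orthonormal bases of the indicated tangent or normal spaces. Then
$$V_\rho(q,0)=\Delta_\nu\rho^{1/2}\big|_{\nu=0}=\tfrac14|\eta|^2-\tfrac12|{\rm II}|^2-\tfrac12s_{TN}-\tfrac16s_{NN}=V_{\rm geom}.$$
The last equality uses the Gauss equation $\kappa=s_{TT}+|\eta|^2-|{\rm II}|^2$ and the identity
$$\bar\kappa+\operatorname{tr}_{\mathcal C}\overline{\rm Ric}+\operatorname{tr}_{\mathcal C}\bar R=3s_{TT}+3s_{TN}+s_{NN}.$$

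Invert the metric and insert it in (1). With $p=\varepsilon\nabla^{\rm h}\psi$ and $\omega=\nabla^{\rm v}\psi$, this gives
$$\begin{aligned}\langle\psi,(H-H_{\rm f})\psi\rangle=\iint\Big[&\bar p\cdot a_np+\varepsilon^2\big(\tfrac43\operatorname{Re}\bar p\cdot\mathcal R_n\omega+\tfrac13\bar\omega\cdot\mathcal R_n\omega\big)\\&+(\varepsilon W_1+\varepsilon^2W_2+\varepsilon^2V_{\rm geom})|\psi|^2\Big]dn\,d\mu ,\end{aligned}\tag{16}$$
up to a Taylor remainder. The remainder is $\varepsilon^3$ times a form in $(\psi,p,\omega)$ with temperate coefficients.

**The two terms in (15).** Expression (14) is invariant under $(\varphi_{\rm f},v)\mapsto(e^{-i\vartheta}\varphi_{\rm f},e^{i\vartheta}v)$, because $R\varphi_{\rm f}=0$. So we may compute in each chart with the real eigenfunction $\varphi$. Then $\langle\varphi,\nabla^{\rm h}\varphi\rangle_{\rm f}=0$ and $\mathsf D=\varepsilon\nabla$.

Insert $\psi=\sigma^{1/2}\varphi v$ into (16). Its derivatives are
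$$p=\sigma^{1/2}\big(\varphi\,\varepsilon\nabla v+\varepsilon v\nabla^{\rm h}\varphi+\tfrac\varepsilon2v\varphi\nabla\log\sigma\big),\qquad\omega=\sigma^{1/2}v\nabla^{\rm v}\varphi ,$$
where $\nabla\log\sigma=O(\varepsilon)$. Integrate over $n$ and discard terms in $\varepsilon^3\mathcal D$. The terms quadratic in $\varepsilon\nabla v$ give $g_{\rm eff}$. The terms without derivatives of $v$ give $V_{\rm eff}-E_{\rm f}$.

The mixed term of order $\varepsilon$ vanishes, since $\langle\varphi,\nabla^{\rm h}\varphi\rangle_{\rm f}=0$. The other mixed terms have the form
$$\varepsilon^2\,b\cdot2\operatorname{Re}(\bar v\,\varepsilon\nabla v)=\varepsilon^3\,b\cdot\nabla|v|^2,$$
where $b$ is a real vector field on $\mathcal C$, bounded with all derivatives. After integration by parts they belong to $\varepsilon^3\mathcal D$. So $J_0^*HJ_0$ gives the first two terms of (14), modulo $\varepsilon^3\mathcal D$.

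The terms of order $\varepsilon^0$ and $\varepsilon^1$ in (16), together with (4), show that
$$Bu=\varphi W_1u-2\nabla^{\rm h}\varphi\cdot\varepsilon\nabla u-2\varphi\operatorname{tr}(\mathcal W_n\varepsilon^2\nabla^2u)\quad\text{modulo }\varepsilon\mathcal K.$$
So $-\varepsilon^2B^*RB$ gives the last term of (14), modulo $\varepsilon^3\mathcal D$. Identifying $X^0$ with $\mathcal H_{\rm eff}$ by $\Phi_{\rm eff}$, we have proved
$$H_J=h^{(2)}+\mathcal O(\varepsilon^3).\tag{17}$$

**A self-adjoint realisation.** By the extra hypothesis, the local factors $\sigma^{-1/2}\langle\varphi_{\rm f},\varphi\rangle_{\rm f}$ and their inverses are bounded with all derivatives. By (6), the scalar operator $L'=-\varepsilon^2\Delta_{\mathcal C}+E_{\rm f}$ therefore generates the same scale $X^m$, with uniformly equivalent norms. Let $F'=\mathbf 1_{[1,\varepsilon^{-1/2}]}(L')$. Its adjoint in $\mathcal H_{\rm eff}$ is $F'^*=\sigma^{-1}F'\sigma$.

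Write $h^{(2)}=h_{\rm ad}-\varepsilon^2\mathcal M$, where $\mathcal M=\Psi^*R\Psi$ has order four. Then $h_{\rm ad}-L\in\varepsilon\mathcal D$ has order two. Define the symmetric operator
$$H^{(2)}=h_{\rm ad}-\varepsilon^2\big(\mathcal MF'+F'^*\mathcal M(1-F')\big)\quad\text{on }X^1.$$
It agrees with $h^{(2)}$ on $\operatorname{Ran}F'$, which proves assertion 1.

Both $\mathcal MF'$ and $F'^*\mathcal M$ are $O(\varepsilon^{-1})$ in $\|\cdot\|_{m+1\to m}$. For $F'^*\mathcal M$ and $m=0$, this follows by taking the adjoint of the bounded operator $\mathcal MF'$. Thus $\|H^{(2)}-L\|_{m+1\to m}\le C\varepsilon$. As in Step 3, $H^{(2)}$ is positive and self-adjoint, and its powers generate the scale $X^m$.

Hence each of the three operators $\xi$ satisfies $\|\xi\|_{0\to m}\le C_{E,m}$. Since $1-F'=\mathcal O(\varepsilon^3)$, (17) gives $H_J-H^{(2)}=\mathcal O(\varepsilon^3)$. Assertion 2 follows. ∎

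## Appendix. An $O(\varepsilon)$ bound in operator norm

**Proposition.** *Fix $E$. One can modify $U^\varepsilon$, depending on $E$, so that $\|U^\varepsilon-U_0^\varepsilon\|\le C\varepsilon$, while Theorem A(a), (b) and Theorem B remain true for this $E$.*

*Proof.* We use an elementary inequality of Davis–Kahan type [DK]. Let $A_1,A_2\ge0$ be self-adjoint and let $0\le b<a$. Suppose that $S=\mathbf 1_{(a,\infty)}(A_1)\,S\,\mathbf 1_{[0,b]}(A_2)$ and that $A_1S$ is bounded. Then $\|SA_2\|\le\frac ba\|A_1S\|$, so
$$\|A_1S\|\le\frac a{a-b}\,\|A_1S-SA_2\|.\tag{18}$$

Assume $E\ge1$, and put
$$\Pi_0=\mathbf 1_{[0,E]}(H),\qquad\Pi_1=\mathbf 1_{[0,E+1]}(H_J),\qquad\Pi_2=\mathbf 1_{[0,E+2]}(H).$$
Write $\approx$ for equality up to $O(\varepsilon^N)$ in $\|\cdot\|_{0\to1}$. The argument for (12), applied to the formal adjoint of (7), gives $J^*H-H_JJ^*=\mathcal O(\varepsilon^N)$. Together with (12) and (18), this yields
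$$\Pi_2^\perp J\Pi_1\approx0,\qquad\Pi_1^\perp J^*\Pi_0\approx0 .$$

Define
$$\tilde K=J-\Pi_2^\perp(J-J_0)\Pi_1^\perp=J_0+\Pi_2(J-J_0)+\Pi_2^\perp(J-J_0)\Pi_1 .$$
Both $J-J_0$ and its adjoint are $\mathcal O(\varepsilon)$, and $\|\Pi_j\|_{0\to m}\le C$. So $\tilde K-J_0$ and its adjoint are $O(\varepsilon)$ in each norm $\|\cdot\|_{m\to m}$. Put
$$\tilde G=\tilde K^*\tilde K,\qquad\tilde J=\tilde K\tilde G^{-1/2},\qquad\tilde H=\tilde J^*H\tilde J.$$
Then (9) and Step 3 hold for $\tilde J$ with $\theta=0$. This proves the norm bound and (a) for the modified map $\Phi_{\rm eff}\tilde J^*\Phi$.

We have $\tilde K\Pi_1=J\Pi_1$ and $\tilde K^*\Pi_0=J^*\Pi_0$. Hence
$$(\tilde G-1)\Pi_1=-\Pi_1^\perp(J^*-J_0^*)\Pi_2^\perp J\Pi_1\approx0 .$$
The binomial series gives $\tilde G^{-1/2}\Pi_1\approx\Pi_1$. Therefore
$$\tilde J\Pi_1\approx J\Pi_1,\qquad\tilde J^*\Pi_0\approx\Pi_1J^*\Pi_0.\tag{19}$$
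By (12) and (19), $(H\tilde J-\tilde JH_J)\Pi_1$ has norm $O(\varepsilon^N)$. Applying $\tilde J^*$, so does $(\tilde H-H_J)\Pi_1$.

Let $D(t)=e^{-itH}\tilde J-\tilde Je^{-it\tilde H}$. Comparing both terms with $\tilde Je^{-itH_J}$ by Duhamel's formula gives $\|D(t)\Pi_1\|\le C\varepsilon^N|t|$. We also have $\|D(t)\|_{1\to0}\le C|t|$. By (19), $\|D(t)\tilde J^*\Pi_0\|\le C\varepsilon^N|t|$, which is (b).

For Theorem B, note that $\|(\tilde H-H^{(2)})\Pi_1\|\le C\varepsilon^3$. So it suffices to show $\|\Pi_1^\perp\xi\|_{0\to1}\le C\varepsilon^3$. For $\xi=\tilde J^*\chi(H)\tilde J$ this follows from (19). For $A\in\{\tilde H,H^{(2)}\}$, put $S=\Pi_1^\perp\mathbf 1_{[0,E]}(A)$. Then
$$\|H_JS-SA\|\le\|(H_J-A)\Pi_1\|+\|(H_J-A)S\|\le C\varepsilon^3+C\varepsilon^{1-\theta}\|H_JS\|.$$
Apply (18) and absorb the last term. This gives $\|H_JS\|\le C\varepsilon^3$, as required. ∎
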